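\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\bar\partial}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Dolbeault--Hochster Formula via Power Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Katzarkov, Lee, Lupercio, and
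Meersseman that expresses the Dolbeault groups of a minimally stable LVM
manifold of full rank through the induced subcomplexes of its visible
sphere. Raising the coordinates to a power defines an endomorphism of the
manifold, and Serre duality then forces the compact torus to act trivially
on Dolbeault cohomology. Each orbit of the visible torus has neighbourhoods
that are products of discs and annuli. The invariant forms therefore compute
relative cohomology groups of the orbit space, and the nerve theorem gives
the formula.

We also recover the product structure and the equivalence of full rank with
Fr\"olicher degeneration at $E_1$. A variant of the local step computes the
Dolbeault algebra at every rank.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 32Q55; Secondary 32C35, 13F55, 57S12.

\smallskip
\noindent\textbf{Keywords.}
LVM manifold, Dolbeault cohomology, Hochster formula, power map, orbit
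space, Fr\"olicher spectral sequence.

\section{Introduction}

On a compact K\"ahler manifold, a connected group of automorphisms acts
trivially on Dolbeault cohomology, because it acts trivially on de Rham
cohomology. Without a K\"ahler metric this can fail \cite{Akhiezer}.
LVM manifolds are in general not K\"ahler, and they carry large compact
torus actions. Can their Dolbeault cohomology nevertheless be computed on
the orbit space? We show that it can. This gives a short proof of the main
theorem of Katzarkov, Lee, Lupercio, and Meersseman \cite{KLLM}.

Let $\Lambda_1,\ldots,\Lambda_n\in\C^m$ be \emph{admissible}: their convex
hull contains the origin, and the convex hull of any $2m$ of them does not.
The associated LVM manifold is $X=V/\C^m$, where
\[
 V=\bigl\{[z]\in\PP^{n-1}:0\in\conv\{\Lambda_i:z_i\neq0\}\bigr\},
 \qquad
 c\cdot[z]=\bigl[e^{\langle\Lambda_i,c\rangle}z_i\bigr]_i .
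\]
Call a label $i$ \emph{indispensable} if $z_i$ has no zero on $V$, and
\emph{visible} otherwise. We work throughout in the \emph{minimally stable}
case, in which the indispensable labels $a_0,\ldots,a_m$ number exactly
$m+1$. The visible labels form the set $[N]=\{1,\ldots,N\}$, where
$N=n-m-1=\dim_\C X$. They are the vertices of the simplicial complex
\[
 K=\bigl\{J\subseteq[N]:0\in\conv\{\Lambda_i:i\notin J\}\bigr\}.
\]
In the coordinates $w_j=z_j/z_{a_0}$ and $t_\mu=z_{a_\mu}/z_{a_0}$ we have
\[
 V=U_K\times(\C^*)^m,
 \qquad
 c\cdot(w,t)=(e^{Ac}w,e^{Bc}t).
\]
Here $U_K$ consists of the $w\in\C^N$ with $\{j:w_j=0\}\in K$. The matrices
$A$ and $B$ have rows $\Lambda_j-\Lambda_{a_0}$ and
$\Lambda_{a_\mu}-\Lambda_{a_0}$, and exponentials act coordinatewise.

\subsection{The full-rank formula}

The configuration has \emph{full rank} if the square matrix $B$ is
invertible. In that case put $\Gamma=B^{-1}(2\pi i\Z^m)$ and
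$\Gamma^\vee=\operatorname{Hom}_\Z(\Gamma,\C)$. Write $K_I$ for the
subcomplex induced on $I\subseteq[N]$, with the convention
$\widetilde H^{-1}(K_\varnothing)=\C$.

\begin{theorem}[Dolbeault--Hochster formula \cite{KLLM}]
\label{thm:main}
If $B$ is invertible, then for all $p$ and $q$,
\begin{equation}\label{eq:main}
 H^q(X,\Omega_X^p)\cong
 \bigoplus_{\substack{I\subseteq[N]\\|I|=p}}\ \bigoplus_{a+s=q}
 \widetilde H^{a-1}(K_I)\otimes\ext^s\Gamma^\vee .
\end{equation}
\end{theorem}

Let $T=(S^1)^N$ be the torus that rotates the visible coordinates. Let
$Y=X/T$, and let $Y_I\subseteq Y$ be the set on which some $w_j$ with
$j\in I$ vanishes. The proof consists of the isomorphisms
\[
 H^q(X,\Omega_X^p)
 \;\cong\;H^q\bigl(\text{$T$-invariant $(p,\bullet)$-forms},\db\bigr)
 \;\cong\;\bigoplus_{|I|=p}H^q(Y,Y_I).
\]
The first holds because every class is a pullback under $z\mapsto z^k$, and
so is fixed by the $k$-torsion of the torus. The second is a calculation on
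a product of discs and annuli. Finally, $Y$ is the product of a polytope and
an $m$-torus, and these two factors give the two factors in \eqref{eq:main}.

The two complements to Theorem~\ref{thm:main} in \cite{KLLM} follow from the
same construction. The Dolbeault algebra is the tensor product of
Stanley--Reisner Tor and $\ext\Gamma^\vee$ (Theorem~\ref{thm:product}). Full
rank is equivalent to the validity of the formula, and also to Fr\"olicher
degeneration at $E_1$ (Theorem~\ref{thm:criterion}).

\subsection{Earlier work}

The manifolds $X$ are due to L\'opez de Medrano--Verjovsky \cite{LV} and
Meersseman \cite{Meersseman}. Bosio and Meersseman computed their singular
cohomology from unions of facets of the associated polytope
\cite[Theorem~10.1]{BM}. The relation with Hochster's formula
\cite{Hochster} is explained in \cite{BP}. Panov and Ustinovsky computed the
Dolbeault groups of the torus bundles in this class \cite{PU}. Ishida--Kasuya
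\cite{IK} and Krutowski--Panov \cite{KP} obtained general models from the
Hodge theory of a transversely K\"ahler foliation.

The closest work is \cite{KLLM}, which contains two proofs of
Theorem~\ref{thm:main}. The first starts from the transverse models,
identifies their differential by Chern--Weil theory, and passes to Tor by
the Cohen--Macaulay property. The second expands \v Cech cochains on $U_K$
in Laurent series. It removes the nonzero exponents by means of K\"othe
estimates, deck descent, Gale duality, and a contractibility theorem for
halfspaces. Our argument shares three ideas with that second proof: the
logarithmic frames, the reduction to torus weight zero, and the use of
finite-dimensionality in that reduction. Here the reduction is
Proposition~\ref{prop:invariant}, and no result of \cite{KLLM,IK,KP} is used.

Power maps are a familiar tool for toric varieties; see Totaro
\cite{Totaro}, Weber \cite{Weber}, and especially Fujino's proofs of
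vanishing theorems \cite{Fujino}. The injectivity of pullback used below is a
case of a theorem of Wells \cite{Wells}. The passage from a trivial action to
invariant forms is standard \cite[Proposition~4.2]{IK}. Triviality was known
for a connected complex Lie group acting by isometries and for its closure
\cite[Corollary~4.3]{IK}, \cite[Theorem~1.1]{Klemyatin}. On an LVM manifold
that closure can be a proper subtorus of the coordinate torus.

Our sheaves on the orbit space are modelled on Danilov's description of
toric differential forms \cite{Danilov} and on the coefficient sheaves of
tropical cohomology \cite{IKMZ}. Proposition~\ref{prop:resolution} is an
analogue of the resolution by superforms of Jell--Shaw--Smacka \cite{JSS};
superforms are compared with invariant complex forms in \cite{BGJK}.
Lemma~\ref{lem:Koszul} adapts the use of piecewise polynomials on a fan in
\cite{Brion,BBFK}.

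\subsection{Organization and remaining questions}

Sections~\ref{sec:orbit}--\ref{sec:formula} contain the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:complements} proves the two
complements. Section~\ref{sec:rank} is an extension to arbitrary rank, on
which nothing earlier depends.

We do not treat the results of \cite{KLLM} on tangent cohomology and
deformations. Vector fields cannot be pulled back by a ramified map, and the
resonant examples of that paper show that the torus can act nontrivially on
$H^q(X,\Theta_X)$. It would be interesting to describe the Fr\"olicher
differentials at deficient rank on the orbit space.

\subsection{Notation and standard results}

Cohomology has complex coefficients, and $H^{p,q}(X)=H^q(X,\Omega_X^p)$. The
torus $G=(S^1)^{N+m}$ rotates all the coordinates $(w,t)$ and contains $T$.
Besides the construction of $X$ and the K\"unneth formula, we use four
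standard results.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S:Serre}
On a compact connected complex $N$-manifold, the groups $H^{p,q}$ are
finite-dimensional, and $\int\alpha\wedge\beta$ pairs $H^{p,q}$ perfectly
with $H^{N-p,N-q}$ \cite{Serre}.
\item\label{S:Stein}
A product of discs and annuli is Stein, so its Dolbeault groups vanish for
$q>0$.
\item\label{S:sheaf}
If $\mathscr F\to\mathscr C$ is a quasi-isomorphism of complexes of sheaves
in nonnegative degrees, and the terms of $\mathscr C$ are acyclic, then the
global sections of $\mathscr C$ compute the hypercohomology of $\mathscr F$.
For a morphism of sheaves of differential graded algebras, this
identification preserves products \cite[Chapter~II]{Godement}.
\item\label{S:nerve}
The union of a family of faces of a convex polytope is homotopy equivalent
to the nerve of that family \cite[Theorem~10.6]{Bjorner}.
\end{enumerate}

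\section{The orbit space}
\label{sec:orbit}

The classical construction of $X$ supplies a global transversal to the
action. We read the orbit spaces of $G$ and $T$ from it.

\begin{theorem}[LVM quotient {\cite{Meersseman}, \cite[Section~12]{BM}}]
\label{thm:LVM}
The map $V\to X$ is a holomorphic principal $\C^m$-bundle over a compact
complex manifold. If
\[
 M=\Bigl\{[z]\in\PP^{n-1}:\sum_i|z_i|^2\Lambda_i=0\Bigr\},
\]
then the action map $\C^m\times M\to V$ is a diffeomorphism.
\end{theorem}

The manifold $X$ is connected, since $(\C^*)^{N+m}$ is dense in $V$. The
torus $G$ commutes with $\C^m$ and preserves $M$, so $M\to X$ is a
$G$-equivariant diffeomorphism. Put
\[
 P=\Bigl\{x\in\R^n_{\geq0}:\sum_ix_i=1,\ \sum_ix_i\Lambda_i=0\Bigr\},
 \qquad
 Y=P\times(S^1)^m .
\]
Define $\rho:X\to P$ and $\varphi:X\to Y$ at $[z]\in M$ by
\[
 \rho([z])=\bigl(|z_i|^2/\|z\|^2\bigr)_i,
 \qquad
 \varphi([z])=\bigl(\rho([z]),(t_\mu/|t_\mu|)_\mu\bigr).
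\]
Both maps are surjective, and their fibres are the orbits of $G$ and of $T$,
respectively. By compactness, $P=X/G$ and $Y=X/T$.

The visible coordinates that vanish over $x\in P$ are indexed by
$\sigma(x)=\{j\in[N]:x_j=0\}$. For $I,J\subseteq[N]$, set
\[
 F_J=\{x:J\subseteq\sigma(x)\},\qquad
 P_I=\{x:I\cap\sigma(x)\neq\varnothing\},\qquad
 Y_I=P_I\times(S^1)^m .
\]
By the definition of $K$, the face $F_J$ of $P$ is nonempty exactly when
$J\in K$.

\begin{lemma}[Relative cohomology of the orbit space]
\label{lem:topology}
For every $I\subseteq[N]$,
\[
 H^q(Y,Y_I)\cong\bigoplus_{a+s=q}
 \widetilde H^{a-1}(K_I)\otimes H^s\bigl((S^1)^m\bigr).
\]
\end{lemma}

\begin{proof}
The faces $F_{\{j\}}$, $j\in I$, have union $P_I$ and nerve $K_I$. Since $P$
is contractible, \ref{S:nerve} gives
$H^a(P,P_I)\cong\widetilde H^{a-1}(P_I)\cong\widetilde H^{a-1}(K_I)$. Our
convention covers $I=\varnothing$. Now apply the K\"unneth formula.
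\end{proof}

\section{Power maps and invariant forms}
\label{sec:power}

The next proposition is the only global analytic step. It holds at every
rank.

\begin{proposition}[Reduction to invariant forms]
\label{prop:invariant}
Let $H$ be $T$ or $G$. The inclusion of the $H$-invariant forms into the
Dolbeault complex of $X$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
For $k\geq1$, the coordinatewise power $z\mapsto z^k$ maps $V$ onto $V$ and
satisfies $(c\cdot z)^k=(kc)\cdot z^k$. It induces a surjective holomorphic
map $f_k:X\to X$. Its degree is positive, because a regular value has a
preimage and every preimage counts positively. The identity
\[
 \int_Xf_k^*\alpha\wedge f_k^*\beta=\deg(f_k)\int_X\alpha\wedge\beta
\]
and \ref{S:Serre} show that $f_k^*$ is injective on $H^{p,q}(X)$. This space
is finite-dimensional, so $f_k^*$ is also surjective. If $g\in G$ and
$g^k=1$, then $f_k\circ g=f_k$, so $g^*$ fixes the image of $f_k^*$. Hence
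every element of finite order acts trivially on $H^{p,q}(X)$.

Let $\alpha$ and $\beta$ be $\db$-closed forms of complementary bidegrees.
The continuous function $g\mapsto\int_Xg^*\alpha\wedge\beta$ is constant on
the elements of finite order, which are dense, so it is constant on $G$.
Thus $\alpha$ and its average over $H$ pair equally with every $\beta$. By
\ref{S:Serre} they are cohomologous. The inclusion is therefore surjective
on cohomology. It is injective because averaging is a chain map that
retracts it.
\end{proof}

\section{The logarithmic resolution and the Hochster formula}
\label{sec:formula}

Invariant forms can be localized on the orbit space. We first compute their
cohomology in a model neighbourhood, and then show that at full rank every
$T$-orbit has such neighbourhoods.

For $b\in\C^r$, and $\varepsilon>0$ smaller than every nonzero $|b_j|$, put
\[
 Q_\varepsilon(b)=
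 \bigl\{y\in\C^r:\bigl||y_j|-|b_j|\bigr|<\varepsilon\text{ for all }j\bigr\}.
\]
The $j$th factor is a disc if $b_j=0$ and an annulus otherwise. These sets
form a neighbourhood basis of the orbit $(S^1)^r\cdot b$.

\begin{lemma}[Discs and annuli]
\label{lem:local}
The $\db$-cohomology of the $(S^1)^r$-invariant forms on $Q_\varepsilon(b)$
is the exterior algebra on the forms $dy_j/y_j$ with $b_j\neq0$.
\end{lemma}

\begin{proof}
For $q>0$, a closed invariant $(p,q)$-form has a primitive by
\ref{S:Stein}, and the average of that primitive is an invariant primitive.
A holomorphic form $\sum_If_I\,dy_I$ is invariant exactly when each function
$f_I\prod_{j\in I}y_j$ is invariant. By its Laurent expansion, such a
function is constant. The constant must be zero if $b_j=0$ for some
$j\in I$, and is otherwise arbitrary.
\end{proof}

The logarithmic forms have global counterparts. Put
\[
 \Psi=\begin{pmatrix}A\\B\end{pmatrix},
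 \qquad
 L=\{u\in\C^{N+m}:u\Psi=0\},
 \qquad
 \omega_u=\sum_{j=1}^Nu_j\frac{dw_j}{w_j}
          +\sum_{\mu=1}^mu_{N+\mu}\frac{dt_\mu}{t_\mu},
\]
where $u$ is a row vector. For $u\in L$, the form $\omega_u$ is
$\C^m$-invariant and annihilates the orbit directions. It descends to a
closed $G$-invariant meromorphic form on $X$, with poles only along the
divisors $w_j=0$ for which $u_j\neq0$.

Suppose now that $B$ is invertible. Then $u\mapsto(u_1,\ldots,u_N)$ is an
isomorphism $L\to\C^N$. The standard basis corresponds to the forms
\[
 \omega_j=\frac{dw_j}{w_j}-\sum_\mu(AB^{-1})_{j\mu}\frac{dt_\mu}{t_\mu},
\]
and we write $\omega_I=\bigwedge_{j\in I}\omega_j$, in increasing order.

For open $O\subseteq Y$, let $\mathscr A_T^{p,q}(O)$ be the space of smooth
$T$-invariant $(p,q)$-forms on $\varphi^{-1}(O)$. These sheaves are fine,
since partitions of unity on $X$ can be averaged. Let $\C_{Y,Y_I}$ be the
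sheaf of locally constant functions on $Y$ that vanish on $Y_I$; its
cohomology is $H^*(Y,Y_I)$. The poles of $\omega_I$ lie over $Y_I$, so there
is an inclusion
\[
 \mathscr F^p:=\bigoplus_{|I|=p}\C_{Y,Y_I}\,\omega_I
 \ \subseteq\ \mathscr A_T^{p,0}.
\]

\begin{proposition}[Logarithmic resolution]
\label{prop:resolution}
If $B$ is invertible, then
\[
 0\longrightarrow\mathscr F^p\longrightarrow\mathscr A_T^{p,0}
 \overset{\db}{\longrightarrow}\mathscr A_T^{p,1}
 \overset{\db}{\longrightarrow}\cdots
\]
is an exact sequence of sheaves on $Y$.
\end{proposition}

\begin{proof}
Represent a point of $Y$ by $(b,t)\in M$, and consider the $T$-equivariant
map
\[
 \iota:U_K\longrightarrow X,\qquad w\longmapsto[(w,t)].
\]
Since $B$ is invertible, the slice $U_K\times\{t\}$ is transverse to the
$\C^m$-orbits, and $\iota$ is a local biholomorphism. It is injective on the
compact set $T\cdot b$, because $(T\cdot b)\times\{t\}\subseteq M$. It is
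therefore injective on a neighbourhood of that set. For small $\varepsilon$,
it identifies the sets $Q_\varepsilon(b)$ with a basis of invariant
neighbourhoods of the given orbit.

We have $\iota^*\omega_j=dw_j/w_j$. Moreover, the given point lies outside
$Y_I$ exactly when $b_j\neq0$ for all $j\in I$. Exactness on the stalk is
thus Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:invariant} and~\ref{prop:resolution}, together with
\ref{S:sheaf}, give
\begin{equation}\label{eq:orbit}
 H^{p,q}(X)\cong H^q\bigl(\mathscr A_T^{p,\bullet}(Y)\bigr)
 \cong H^q(Y,\mathscr F^p)=\bigoplus_{|I|=p}H^q(Y,Y_I).
\end{equation}
The map $\gamma\mapsto B\gamma/2\pi i$ identifies $\Gamma$ with
$\Z^m=H_1((S^1)^m;\Z)$, so $H^s((S^1)^m)=\ext^s\Gamma^\vee$.
Lemma~\ref{lem:topology} now gives \eqref{eq:main}.
\end{proof}

\begin{remark}
A complex of vector spaces is quasi-isomorphic to its cohomology. Hence
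Theorem~\ref{thm:main} includes the splitting of $R\Gamma(X,\Omega_X^p)$ in
$D(\C)$ stated in \cite{KLLM}.
\end{remark}

\section{Products and the rank criterion}
\label{sec:complements}

The inclusion of $\mathscr F^*$ into the invariant forms respects both the
wedge product and the de Rham differential. The first property determines
the Dolbeault algebra, and the second gives degeneration.

\subsection{The product}

Let $\C[K]$ be the quotient of $S=\C[v_1,\ldots,v_N]$ by the monomials whose
support is not in $K$. Consider the differential bigraded algebra
\[
 \C[K]\otimes\ext L,\qquad
 \deg v_j=(1,1),\quad\deg u=(1,0),\quad
 dv_j=0,\quad du=\sum_{j=1}^Nu_jv_j .
\]
For $\sigma\in K$, let $L_\sigma$ be the kernel of the coordinate projection
$L\to\C^\sigma$. Let $\mathscr E^p$ be the subsheaf of the constant sheaf
$\ext^pL$ on $P$ whose stalk at $x$ is $\ext^pL_{\sigma(x)}$. This is a
subsheaf because $\sigma(x')\subseteq\sigma(x)$ for $x'$ near $x$.

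\begin{lemma}[Koszul resolution on the polytope]
\label{lem:Koszul}
If $L\to\C^\sigma$ is surjective for every $\sigma\in K$, then
$H^*(P,\mathscr E^*)\cong H(\C[K]\otimes\ext L)$ as bigraded algebras.
\end{lemma}

\begin{proof}
Let $\mathscr S$ be the quotient of the constant sheaf $S$ on $P$ whose
stalk at $x$ is obtained by setting $v_j=0$ for $j\notin\sigma(x)$. A
monomial with support $J$ spans a direct summand, namely the constant sheaf
on the closed face $F_J$. This face is convex, and it is nonempty exactly
when $J\in K$. Thus $\mathscr S$ is acyclic in each degree, with algebra of
global sections $\C[K]$.

Give $\mathscr S\otimes\ext L$ the differential above. At a point with
$\sigma(x)=\sigma$, choose a splitting $L=L_\sigma\oplus\C^\sigma$. The
stalk becomes the tensor product of $\ext L_\sigma$ with the Koszul
resolution of $\C$ over $\C[v_j:j\in\sigma]$. The multiplicative inclusion
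$\mathscr E^*\to\mathscr S\otimes\ext L$ is therefore a quasi-isomorphism,
and \ref{S:sheaf} applies.
\end{proof}

\begin{theorem}[Dolbeault algebra \cite{KLLM}]
\label{thm:product}
If $B$ is invertible, there is an isomorphism of bigraded algebras
\[
 H^{*,*}(X)\cong\operatorname{Tor}^S(\C[K],\C)\otimes\ext\Gamma^\vee .
\]
The part of $\operatorname{Tor}_i$ of internal degree $p$ has bidegree
$(p,p-i)$, and $\Gamma^\vee$ has bidegree $(0,1)$.
\end{theorem}

\begin{proof}
By \ref{S:sheaf}, the isomorphism $H^{*,*}(X)\cong H^*(Y,\mathscr F^*)$ in
\eqref{eq:orbit} is multiplicative. Under $L\cong\C^N$, the sheaf
$\mathscr F^*$ is the pullback of $\mathscr E^*$ to $Y$. The K\"unneth
formula gives $H^{*,*}(X)\cong H^*(P,\mathscr E^*)\otimes\ext\Gamma^\vee$.
Lemma~\ref{lem:Koszul} applies, and $\C[K]\otimes\ext L$ is the Koszul
complex on $v_1,\ldots,v_N$, which computes the Tor algebra.
\end{proof}

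\subsection{The rank criterion}

We now allow any rank. Let $\theta:V\to\C^m$ be the first component of the
diffeomorphism $V\cong\C^m\times M$. It is $G$-invariant and satisfies
$\theta(c\cdot z)=c+\theta(z)$. In a local holomorphic trivialization of
$V\to X$, it is the fibre coordinate plus a function on the base. Hence
\[
 \xi_\mu=\db\theta_\mu,\qquad1\leq\mu\leq m,
\]
descend to $\db$-closed $G$-invariant $(0,1)$-forms on $X$.

\begin{theorem}[Characterizations of full rank \cite{KLLM}]
\label{thm:criterion}
The following conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\det B\neq0$;
\item formula \eqref{eq:main} holds for all $p,q$, with $\C^m$ in place of
$\Gamma^\vee$;
\item $h^{1,0}(X)=0$;
\item $E_1=E_\infty$ in the Fr\"olicher spectral sequence of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii). Each $K_{\{j\}}$ is a
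point, so (ii)$\Rightarrow$(iii).

Assume (i). The forms $\omega_I$ are closed, so $\mathscr F^*$, with zero
differential, is a subcomplex of the invariant de Rham complex
$(\mathscr A_T^*,d)$. Filter both by holomorphic degree. By
Proposition~\ref{prop:resolution} the inclusion is a quasi-isomorphism on
the graded quotients, hence a quasi-isomorphism. Invariant forms compute
de Rham cohomology because $T$ is compact and connected. Therefore
\[
 b_\ell(X)=\sum_{p+q=\ell}\dim H^q(Y,\mathscr F^p)
          =\sum_{p+q=\ell}h^{p,q}(X)
\]
for every $\ell$, which is (iv).

Suppose finally that $B$ is singular, and choose $\eta\neq0$ with
$\eta B=0$. Then $\omega_{(0,\eta)}$ is a nonzero holomorphic one-form, so
(iii) fails. Next, the classes of the $\xi_\mu$ are independent. Indeed, if
$\sum\lambda_\mu\xi_\mu=\db f$ on $X$, we may average $f$ over $G$. The
function $\sum\lambda_\mu\theta_\mu-f$ on $V$ is then holomorphic and
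$G$-invariant, hence constant. The action of $c$ adds
$\sum\lambda_\mu c_\mu$ to it, so $\lambda=0$. Thus $h^{1,0}+h^{0,1}>m$.
On the other hand, $X$ is homotopy equivalent to $U_K\times(\C^*)^m$. The
set $U_K$ is simply connected, being the complement of coordinate subspaces
of complex codimension at least two. So $b_1(X)=m$, and (iv) fails.
\end{proof}

\section{The Dolbeault algebra at arbitrary rank}
\label{sec:rank}

When $B$ is singular, the slices of Section~\ref{sec:formula} are no longer
transverse to the action. We replace $T$ by $G$ and use a chart adapted to a
vertex of $P$. The rest of the argument is unchanged.

\begin{theorem}[Arbitrary rank]
\label{thm:rank}
For every minimally stable configuration, there is an isomorphism of
bigraded algebras
\[
 H^{*,*}(X)\cong H\bigl(\C[K]\otimes\ext L\bigr)
 \otimes\ext(\xi_1,\ldots,\xi_m).
\]
\end{theorem}

\begin{proof}
Fix $x\in P$ and put $\sigma=\sigma(x)$. By Carath\'eodory's theorem and
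admissibility, the weights with labels outside $\sigma$ include $2m+1$
affinely independent ones whose convex hull contains the origin. Their
labels include all the indispensable ones, so the other labels form a face
$\tau\supseteq\sigma$ of $K$ with $|\tau|=N-m$. Let $\Psi'$ consist of the
$2m$ rows of $\Psi$ outside $\tau$. These rows are a real basis of $\C^m$.
Equivalently,
\begin{equation}\label{eq:frame}
 c\mapsto\operatorname{Re}(\Psi'c)\text{ is a bijection }\C^m\to\R^{2m},
 \qquad
 \det\bigl(\Psi'\ \ \overline{\Psi'}\bigr)\neq0 .
\end{equation}
It follows that $\dim L=N$ and that
\begin{equation}\label{eq:L}
 L\longrightarrow\C^\tau\oplus\C^m,\qquad
 u\longmapsto(u|_\tau,u\overline\Psi),
\end{equation}
is injective, hence bijective. Every face of $K$ lies in some $\sigma(x)$,
so the hypothesis of Lemma~\ref{lem:Koszul} holds.

Let $\mathscr A_G^{p,q}$ be the fine sheaves of $G$-invariant forms on $P$.
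By Proposition~\ref{prop:invariant}, Lemma~\ref{lem:Koszul}, and
\ref{S:sheaf}, it suffices to show that the multiplicative map
\begin{equation}\label{eq:comparison}
 \bigl(\mathscr E^*\otimes\ext(\xi_1,\ldots,\xi_m),0\bigr)
 \longrightarrow(\mathscr A_G^{*,*},\db),
 \qquad u\longmapsto\omega_u,
\end{equation}
is a quasi-isomorphism on the stalk at $x$.

For $y\in\C^\tau$, let $(y,\mathbf1)\in V$ have coordinates $y$ on $\tau$
and $1$ elsewhere. By \eqref{eq:frame},
\[
 \Phi:\C^\tau\times\C^m\longrightarrow X,\qquad
 \Phi(y,\zeta)=\bigl[e^{\overline\Psi\zeta}(y,\mathbf1)\bigr],
\]
is a local biholomorphism onto the set where the coordinates outside $\tau$
are nonzero. Put $g(\zeta)=e^{\overline\Psi\zeta-\Psi\bar\zeta}\in G$. Then
\begin{equation}\label{eq:chart}
 e^{\overline\Psi\zeta}(y,\mathbf1)
 =\bar\zeta\cdot\bigl(g(\zeta)(y,\mathbf1)\bigr).
\end{equation}
Let $\widetilde G=(S^1)^\tau\times\C^m$ rotate $y$ and translate $\zeta$. By
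\eqref{eq:chart}, $\Phi$ is equivariant for the homomorphism
$\widetilde G\to G$, $(r,\zeta)\mapsto r\,g(\zeta)$. This homomorphism is
surjective by \eqref{eq:frame}.

The fibres of $\Phi$ are the orbits of its kernel. Indeed, suppose
$\Phi(y,\zeta)=\Phi(y',\zeta')$. Some $c\in\C^m$ then carries
$g(\zeta)(y,\mathbf1)$ to $g(\zeta')(y',\mathbf1)$. Comparing moduli outside
$\tau$ gives $\operatorname{Re}(\Psi'c)=0$, so $c=0$. Hence
$r=g(\zeta-\zeta')$ lies in $(S^1)^\tau$, and the kernel element
$(r,\zeta'-\zeta)$ carries $(y,\zeta)$ to $(y',\zeta')$.

Choose $b\in\C^\tau$ with $\rho(\Phi(b,0))=x$; its zero set is $\sigma$. The
sets $\Phi(Q_\varepsilon(b)\times\C^m)$ form a basis of invariant
neighbourhoods of $\rho^{-1}(x)$. By the preceding paragraph, their
$G$-invariant forms are the $\widetilde G$-invariant forms on
$Q_\varepsilon(b)\times\C^m$. This complex is the tensor product of the
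invariant forms on $Q_\varepsilon(b)$ with $\ext(d\zeta,d\bar\zeta)$. By
Lemma~\ref{lem:local}, its cohomology is the exterior algebra on
\[
 dy_j/y_j\quad(j\in\tau\setminus\sigma),\qquad
 d\zeta_\mu,\qquad d\bar\zeta_\mu .
\]
The definition of $\Phi$ and equation \eqref{eq:chart} give
\[
 \Phi^*\omega_u=\sum_{j\in\tau}u_j\frac{dy_j}{y_j}+u\overline\Psi\,d\zeta,
 \qquad
 \Phi^*\xi_\mu=d\bar\zeta_\mu+\db\bigl(\theta_\mu(y,\mathbf1)\bigr).
\]
By \eqref{eq:L}, the space $L_\sigma$ maps isomorphically onto the span of
the first two groups of generators. The function $\theta_\mu(y,\mathbf1)$ is
invariant, so $\xi_\mu$ maps to the class of $d\bar\zeta_\mu$. Thus
\eqref{eq:comparison} is a quasi-isomorphism.
\end{proof}

\begin{remark}[The finite curvature complex]
Two algebraic steps, both taken from \cite{KLLM}, put
Theorem~\ref{thm:rank} in the form used there. Let
$L_0=\{u\in L:u\overline\Psi=0\}$. By \eqref{eq:L}, $L_0$ projects
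isomorphically onto $\C^\tau$ for every maximal face $\tau$. A basis of
$dL_0$ is therefore a linear system of parameters of $\C[K]$. Since $K$ is a
polytopal sphere \cite{BM}, its face ring is Cohen--Macaulay by Reisner's
theorem, and this system is a regular sequence \cite[Chapter~II]{Stanley}.
With $R=\C[K]/(dL_0)$ and $W=L/L_0$, the quotient map
$\C[K]\otimes\ext L\to R\otimes\ext W$ is then a quasi-isomorphism. Its
target is the finite curvature complex.

The projection $L\to\C^N$ has kernel $\{(0,\eta):\eta B=0\}$. Its image is
the kernel of $u\mapsto(uA)|_{\ker B}$, and this last map is onto
$(\ker B)^\vee$ because $\Psi$ is injective. Dividing by $L_0$ and by its
isomorphic image gives the curvature sequence
\[
 0\longrightarrow(\operatorname{coker}B)^\vee\longrightarrow W
 \overset{d}{\longrightarrow}R^{1,1}\longrightarrow(\ker B)^\vee
 \longrightarrow0 .
\]
\end{remark}

\end{document}
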